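\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A many-body sum rule for the losses of strongly correlated Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-body recombination limits the lifetime of a Bose gas near a Feshbach resonance, and the few-body laws describing it diverge at low temperature and large scattering length $a$. We show that the decay of the full many-body system obeys an exact sum rule. Defining the loss coefficient from the probability that no recombination has occurred, we prove in the two-channel model that its integral over $1/a$ cannot exceed $12\pi^2\hbar/mn$ for an initially ideal condensate of density $n$, and twice this value at any temperature. The bound holds for all atom numbers and hold times, and is independent of the interaction range and of the Efimov parameters. It establishes, on average over the unitary region, the conjectured $n^{2/3}$ limit on the loss rate. We compare it with experiments, extend it to potentials with deeply bound states, and discuss the questions it leaves open.
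\end{abstract}

\section{Introduction}

In 1998, the first observation of a Feshbach resonance in a Bose-Einstein condensate showed that atomic interactions could be tuned with a magnetic field, but also that strong interactions come with fast atom losses \cite{inouye,chin}. These losses are mostly due to three-body recombination and are described by the rate equation $\dot N=-L_3n^2N$, where $N$ is the atom number and $n$ the density. The coefficient $L_3$ is known in two regimes where the problem reduces to that of three atoms. In a cold and dilute gas, it scales as $\hbar a^4/m$, with $m$ the atomic mass and $a$ the scattering length, up to a modulation set by Efimov's three-body parameter $R^*$ and by the inelasticity parameter $\eta$ \cite{fedichev,braaten}. In a non-degenerate gas at temperature $T$ and $a=\infty$, it is given by \cite{rem,fletcher,eismann}
\be
L_3\simeq 36\sqrt3\,\pi^2\,\frac{\hbar^5}{m^3}\,\frac{1-e^{-4\eta}}{(k_BT)^2}.
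\label{thermal}
\ee
Both laws diverge on approaching the degenerate unitary gas. In their review \cite{chevy}, Chevy and Salomon use them to map out the metastability of the Bose gas, and discuss the conjecture that the interparticle distance cuts off the divergence, so that
\be
L_3=K\,\frac{\hbar}{m\,n^{4/3}},
\label{conjecture}
\ee
with a finite dimensionless coefficient $K$.

Following the first quench of a condensate to resonance \cite{makotyn}, the scaling (\ref{conjecture}) was observed in $^{85}$Rb \cite{klauss} and in a homogeneous gas of $^{39}$K \cite{eigen}. On the theoretical side, it is supported by three-atom models in which an artificial trap stands for the rest of the gas \cite{sykes,colussi18}. The many-body dynamics has been studied with truncated cumulant expansions \cite{colussi20,kraats}, and a similar rate limit was found for photoassociation in a pairing approximation \cite{javanainen}. To our knowledge, however, no bound on the recombination rate that survives both the thermodynamic and the zero-range limits has been derived from the $N$-body Hamiltonian. The gas has no small parameter, and energy conservation is of little help since the binding energies of Efimov states are unbounded in the zero-range limit.

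In this article we obtain such a bound without any truncation. For an ideal gas brought close to a Feshbach resonance and held there for an arbitrary time, we prove that
\be
\int_{-\infty}^{+\infty}\bar L_3\;d(1/a)\le 12\pi^2 g_2\,\frac{\hbar}{mn},
\label{main}
\ee
where $g_2\le1$ for a pure condensate and $g_2\le2$ at any temperature. Here $\bar L_3$ is the time-averaged loss coefficient of a cloud that has not yet lost any atom. Since the unitary region has a width $\sim n^{1/3}$ in $1/a$, Eq.~(\ref{main}) yields the scaling (\ref{conjecture}) as an upper bound with an explicit constant. It does not settle the conjecture entirely, because it involves an average over $a$ and concerns the first recombination event rather than the mean atom number.

The method is borrowed from linear systems, where analyticity and passivity lead to the Bode-Fano bounds \cite{bode,fano}. For a single two-level system, the identity derived below is the first trace formula of the Zakharov-Shabat problem \cite{faddeev}, known in magnetic resonance as the pulse energy formula \cite{epstein}. Its closest many-body relative is the Brundobler-Elser survival probability for a linear sweep \cite{brundobler,shytov}, which has been applied to Feshbach resonances in \cite{sinitsyn}. The new step is to use this type of argument for the interacting and lossy gas held at a given field, where all microscopic parameters drop out of the result.

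\section{Three-body losses in the two-channel model}

Consider $N$ bosons in a periodic box of volume $V=N/n$. Near a Feshbach resonance, the atoms, described by a field $\psi$, are coupled to closed-channel molecules, described by a field $b$ \cite{timmermans,yurovsky}. The effective Hamiltonian reads
\be
H=H_a+H_b+\nu N_b+G+G^\dagger,
\label{H}
\ee
where $N_b$ is the number of molecules and the detuning $\nu$ is set by the magnetic field. The conversion of a pair into a molecule is given by
\begin{eqnarray}
G=\frac{\alpha}{\sqrt2}\int d^3\bm R\;b^\dagger(\bm R)\,\Pi(\bm R),\\
\Pi(\bm R)=\int d^3\bm r\,\chi(r)\,\psi(\bm R+\bm r/2)\,\psi(\bm R-\bm r/2).
\end{eqnarray}
Here $\alpha$ is the coupling strength and $\chi\ge0$ is a bounded function of range $r_0$ and unit integral. At fixed $N$, $G$ is thus a bounded operator.

The Hermitian operator $H_a$ acts on the atoms alone and, unless otherwise stated, is their kinetic energy. The operator $H_b$ contains the kinetic energy of the molecules and their collisions with atoms or other molecules. Three-body physics is introduced through a term
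\be
h\int d^3\bm r\,d^3\bm r'\,w(|\bm r-\bm r'|)\,b^\dagger(\bm r)\psi^\dagger(\bm r')\psi(\bm r')b(\bm r),
\ee
where $w\ge0$ is short-ranged and the complex constant $h$, with ${\rm Im}\,h\le0$, is adjusted to reproduce $R^*$ and $\eta$ \cite{bedaque,lepage}. We shall not need this explicit form. We only assume that $H_b$ commutes with $N_b$, vanishes when $N_b=0$, and cannot increase the norm, {\em i.e.} $i(H_b-H_b^\dagger)\ge0$. All terms other than the kinetic energies are taken to be bounded, however large. They may also depend on time in a piecewise continuous way, $\alpha$ and $\chi$ being kept fixed. An arbitrary field ramp can therefore be included in $H_b$, in which case $\nu$ is its offset.

The scattering length follows from the two-body problem at zero energy. The relative wave-function $\phi$ and the molecular amplitude $\beta$ obey $\hbar^2\nabla^2\phi/m=\alpha\beta\chi$ and $\nu\beta+\alpha\int\chi\phi=0$. Imposing $\phi\simeq1-a/r$ at large distance gives $a=m\alpha\beta/4\pi\hbar^2$ and
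\be
\frac1a=-\frac{4\pi\hbar^2}{m\alpha^2}\,(\nu-\nu_0),
\label{a}
\ee
with $\nu_0=(m\alpha^2/4\pi\hbar^2)\int d^3\bm r\,d^3\bm r'\,\chi(r)\chi(r')/|\bm r-\bm r'|$. The universal Bose gas corresponds to $r_0\to0$ and $\alpha\to\infty$ at fixed $a$, $R^*$ and $\eta$.

In the presence of losses the density matrix obeys a Lindblad equation, whose jumps remove three atoms at a time \cite{lepage}. Since jumps never bring atoms back, the $N$-atom component evolves under $H$ alone. If $\Psi(t)$ solves $i\hbar\partial_t\Psi=H\Psi$, then $P(t)=\|\Psi(t)\|^2$ is the probability that no recombination has taken place. Its logarithmic derivative $-\dot P/P$ is the recombination rate of a cloud that still contains all its atoms, and reduces to the usual width $-2\,{\rm Im}\,E/\hbar$ for a state of complex energy $E$. Counting three atoms per event, we define the time-averaged loss coefficient by
\be
P(t)=\exp\left(-\frac13\,\bar L_3\,n^2Nt\right).
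\label{defL}
\ee
When recombination events are independent and occur at a constant rate, $\bar L_3$ coincides with the coefficient $L_3$ of the rate equation.

\section{Analyticity and the sum rule}

Let us start from a normalized state $\Psi(0)$ containing no molecule, and denote by $\Phi(s)$ its evolution under $H_a$ alone. Rather than $P$ itself, we study the overlap
\be
A(\nu)=\langle\Phi(t)|\Psi(t)\rangle .
\ee
For a condensate, $|A|^2$ is the probability of finding all $N$ atoms in the condensate at time $t$. It is reduced by recombination, but also by depletion and by the formation of shallow dimers or Efimov trimers. By the Cauchy-Schwarz inequality, $P\ge|A|^2$.

We now allow $\nu$ to be complex. A negative imaginary part amounts to an additional decay of the molecules, so that the norm of $\Psi$ still cannot grow and
\be
|A(\nu)|\le1\qquad{\rm for}\quad{\rm Im}\,\nu\le0 .
\label{passive}
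\ee
To go further, we expand in $X=G+G^\dagger$. Let $U(s,s')$ be the propagator of $H_a+H_b$, which conserves $N_b$ and has a norm at most 1, and set $U_\nu(s,s')=U(s,s')\,e^{-i\nu N_b(s-s')/\hbar}$. Since $X$ changes $N_b$ by one unit, only even orders contribute and $A=1+\sum_{k\ge1}A_k$, with
\be
\fl
A_k=\frac{(-1)^k}{\hbar^{2k}}\int ds_1\cdots ds_{2k}\,
\langle\Phi(s_{2k})|XU_\nu(s_{2k},s_{2k-1})X\cdots U_\nu(s_2,s_1)X|\Phi(s_1)\rangle,
\label{dyson}
\ee
where $0<s_1<\cdots<s_{2k}<t$. As $X$ and $N_b$ are bounded, the series converges uniformly on bounded sets of $\nu$, and $A$ is an entire function. In the lower half-plane, $|A_k|\le(\|X\|t/\hbar)^{2k}/(2k)!$ and the convergence is uniform everywhere. Two further properties can be read from Eq.~(\ref{dyson}).

Firstly, $A$ tends to 1 at infinity in the closed lower half-plane. Indeed, $A_k$ is a finite sum over the successive molecule numbers $m_1,\dots,m_{2k-1}$. Each term depends on $\nu$ only through a factor $e^{-i\nu\tau/\hbar}$, where $\tau=\sum_jm_j(s_{j+1}-s_j)\ge0$. Since $m_1=1$, we can take $\tau$ as an integration variable in place of $s_1$. The term is then the Laplace transform of an integrable function, and vanishes for $|\nu|\to\infty$ by the Riemann-Lebesgue lemma. As a consequence, $A$ has only a finite number of zeros in the closed lower half-plane.

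Secondly, this limit is approached in a simple way along the imaginary axis $\nu=-iy$. During the $k$ intervals $(s_{2j-1},s_{2j})$ the molecule number is odd, hence non-zero, and each of them brings a damping factor at most equal to $e^{-y(s_{2j}-s_{2j-1})/\hbar}$. Integrating over their durations and over their ordered starting times, we get
\be
|A_k(-iy)|\le\frac1{k!}\left(\frac{\|X\|^2t}{\hbar y}\right)^k,
\ee
so that the terms $k\ge2$ add up to $O(1/y^2)$. The remaining term is
\be
\fl
A_1(-iy)=-\frac1{\hbar^2}\int_0^tds\int_0^{t-s}du\;e^{-yu/\hbar}\,\langle G\Phi(s+u)|U(s+u,s)|G\Phi(s)\rangle .
\ee
The matrix element is bounded, and tends to $\|G\Phi(s)\|^2$ for $u\to0$. Rescaling $u$ by $\hbar/y$ and using dominated convergence, we obtain
\be
A(-iy)=1-\frac Sy+o(1/y),\qquad S=\frac1\hbar\int_0^tds\,\|G\Phi(s)\|^2 .
\label{asympt}
\ee
Note that $y\to\infty$ is taken at fixed $N$, $r_0$ and $\alpha$. The remainder depends on all these parameters, but it will disappear from the final result.

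The values of $A$ on the real and imaginary axes are related by the Poisson-Jensen formula \cite{garnett}. For a function that is analytic in the closed lower half-plane and tends to 1 at infinity, with zeros $x_j-iy_j$ ($y_j>0$) counted with multiplicity, it reads
\be
\fl
\ln\frac1{|A(-iy)|}=\frac1\pi\int_{-\infty}^{+\infty}\frac{y\,d\nu}{\nu^2+y^2}\ln\frac1{|A(\nu)|}
+\frac12\sum_j\ln\frac{x_j^2+(y+y_j)^2}{x_j^2+(y-y_j)^2}.
\label{jensen}
\ee
We multiply this equation by $y$ and let $y\to\infty$. The left-hand side tends to $S$ by Eq.~(\ref{asympt}), and the finite sum tends to $2\sum_jy_j$. In the integral, the logarithm is non-negative by Eq.~(\ref{passive}) and $y^2/(\nu^2+y^2)$ increases to 1, so that monotone convergence applies. We thus arrive at the exact sum rule
\be
\int_{-\infty}^{+\infty}d\nu\,\ln\frac1{|A(\nu)|^2}=2\pi S-4\pi\sum_jy_j\le2\pi S .
\label{sumrule}
\ee
The area $2\pi S$ is the one predicted by second-order perturbation theory, and it does not involve $H_b$. In other words, many-body correlations and Efimov physics can distort the line, but can never increase its area. Eq.~(\ref{sumrule}) remains true if $H_a$ includes a trap or elastic background interactions, which only enter the bound through $\Phi(s)$.

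It remains to evaluate $S$. In a state without molecules,
\be
\|G\Phi\|^2=\frac{\alpha^2}2\int d^3\bm R\,\langle\Pi^\dagger\Pi\rangle\equiv\frac{\alpha^2}2\,Nn\,g_2,
\ee
which defines the short-range pair correlation $g_2$. A state with momentum occupation numbers $N_{\bm k}$ is stationary under $H_a$ and has
\be
\fl
Nn\,g_2=\frac1V\left[\sum_{\bm k}N_{\bm k}(N_{\bm k}-1)+2\sum_{\bm k\ne\bm k'}|\tilde\chi_{(\bm k-\bm k')/2}|^2N_{\bm k}N_{\bm k'}\right].
\ee
The Fourier transform of $\chi$ satisfies $|\tilde\chi|\le1$, so that $g_2\le2$, while $g_2=1-1/N$ for a pure condensate. According to Eq.~(\ref{a}), changing variable from $\nu$ to $1/a$ brings a factor $4\pi\hbar^2/m\alpha^2$. The coupling $\alpha$ therefore cancels out, leaving
\be
\int_{-\infty}^{+\infty}d(1/a)\,\ln\frac1P\le\int_{-\infty}^{+\infty}d(1/a)\,\ln\frac1{|A|^2}\le4\pi^2g_2\,N\,\frac{\hbar nt}m .
\label{universal}
\ee
For a statistical mixture with weights $p_i$, we have $P=\sum_ip_iP_i$ and, by convexity, $\ln(1/P)\le\sum_ip_i\ln(1/P_i)$. The bound on $P$ thus holds with the averaged $g_2$, and in particular with $g_2\le2$ for an ideal gas at any temperature. Inserting the definition (\ref{defL}) proves Eq.~(\ref{main}).

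The constant $4\pi^2$ in the bound on $A$ cannot be lowered. The equation of motion gives $i\hbar\,\partial_s\langle\Phi|\Psi\rangle=\langle G\Phi|\Psi\rangle$, hence $|1-A|\le\hbar^{-1}\int_0^tds\,\|G\Phi\|$ throughout the lower half-plane. When this quantity is smaller than 1, $A$ has no zero there and the bound is reached. This happens for any $N$ at short times, and for $N=2$ at any time in a large enough box.

The latter case provides an independent check in the zero-range model, where the two-body $T$-matrix is ${\cal T}(E)=(4\pi\hbar^2/m)/(1/a-\sqrt{-mE}/\hbar)$. For two atoms initially at rest, the Laplace transform of $1-A$ is $i{\cal T}(i\hbar p)/\hbar Vp^2$ to first order in $1/V$, so that
\be
\int_0^\infty dt\,e^{-pt}\ln\frac1{|A|^2}=\frac{8\pi\hbar}{mVp^2}\;\frac q{(1/a-q)^2+q^2},
\label{twobody}
\ee
with $q=\sqrt{mp/2\hbar}$. The area of this Lorentzian is $8\pi^2\hbar/mVp^2$, in agreement with Eq.~(\ref{universal}) for $N=2$.

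\section{Metastability from the dilute to the unitary Bose gas}

Let us introduce the usual density scales $k_n=(6\pi^2n)^{1/3}$ and $E_n=\hbar^2k_n^2/2m$. In terms of the interaction parameter $x=1/k_na$, Eq.~(\ref{main}) becomes
\be
\int_{-\infty}^{+\infty}dx\;\frac{\hbar\bar L_3n^2}{E_n}\le4g_2 .
\label{reduced}
\ee
For a condensate, the average $\langle\cdot\rangle$ over the unitary region $k_n|a|\ge1$ therefore satisfies
\be
\langle\bar L_3\rangle\,n^2\le2\,\frac{E_n}\hbar,\qquad{\rm or}\qquad\langle K\rangle\le(6\pi^2)^{2/3}\simeq15.2,
\label{saturation}
\ee
where $K$ is defined from $\bar L_3$ as in Eq.~(\ref{conjecture}). This is the conjectured $n^{2/3}$ limit on the loss rate, obtained here at zero temperature, where Eq.~(\ref{thermal}) is infinite. More generally, the values of $x$ for which $\bar L_3n^2$ exceeds $ME_n/\hbar$ form a set of length at most $4g_2/M$.

These statements hold for every $N$, $t$, $r_0$, $\alpha$ and $h$. By Fatou's lemma, they carry over to the lower limit of $\bar L_3$ along any sequence approaching the thermodynamic and zero-range limits, in any order. In particular, we do not have to assume that a universal zero-range theory exists for arbitrary $N$, nor that the gas thermalizes.

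The loss rate measured at resonance is $0.28(3)\,E_n/\hbar$ in $^{39}$K, and about $0.18\,E_n/\hbar$ in $^{85}$Rb \cite{klauss,eigen}. The bound (\ref{saturation}) is larger by a factor of 7 to 11. Such a margin is not surprising, since these species have $\eta\lesssim0.1$, whereas the bound also covers $\eta=\infty$ and treats elastic depletion as a loss.

The same inequality constrains the other regions of the metastability diagram of \cite{chevy}. In a dilute condensate, the loss rate must be compared with the mean-field chemical potential $\mu=4\pi\hbar^2na/m$. Using $|d(1/a)|=|d\ln|a||/|a|$, Eq.~(\ref{main}) takes the form
\be
\sum_{{\rm sign}(a)}\int d\ln|a|\;\frac{\hbar\bar L_3n^2}{|\mu|}\le3\pi g_2 .
\ee
The metastability criterion $\hbar\bar L_3n^2\le\epsilon|\mu|$ can thus fail only on a set of total logarithmic width $3\pi g_2/\epsilon$, Efimov resonances included. In a thermal gas of de Broglie wavelength $\lambda_{\rm th}$, averaging over $|a|\ge\lambda_{\rm th}$ gives $\langle\bar L_3\rangle n^2\le12\pi^2\hbar n\lambda_{\rm th}/m$, which scales as the elastic collision rate. Up to a numerical factor, this bound is weaker than Eq.~(\ref{thermal}) for $n\lambda_{\rm th}^3\ll1$, but it rules out an average rate growing as $1/T^2$ in the degenerate regime.

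Experiments usually record the mean atom number rather than $P$. To relate the two, let $p_j$ be the probability of $j$ recombination events, with $p_0=P$, and let $J(\sigma)$ be the mean of $j$ for the distribution proportional to $p_j\sigma^j$. It is the mean number of events given that a detector of efficiency $1-\sigma$ has seen none, and $3J(1)$ is the mean number of lost atoms. Since $J=d\ln(\sum_jp_j\sigma^j)/d\ln\sigma$, we have
\be
\int_0^1\frac{d\sigma}\sigma\,J(\sigma)=\ln\frac1P .
\label{counting}
\ee
The derivative $dJ/d\ln\sigma$ is the variance of $j$, so that $J$ is non-decreasing and $J(\sigma)\le\ln(1/P)/\ln(1/\sigma)$ for all $\sigma<1$. Reaching $\sigma=1$ requires an additional assumption. If the variance is at most $FJ(\sigma)$ for all $0<\sigma\le1$, then $J(\sigma)\ge J(1)\sigma^F$ and Eq.~(\ref{counting}) gives $J(1)\le F\ln(1/P)$. In this case the mean loss obeys the above bounds multiplied by $F$, and one can take $F=1$ for independent events. We have not proved such a variance bound for the resonant gas. It cannot follow from our assumptions alone, which allow a single molecule to trigger the loss of the whole cloud.

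\section{Single-channel potentials and deeply bound states}

The previous results are not tied to the closed channel, nor to the use of a complex Hamiltonian. Consider a condensate whose atoms interact through $uW$, where $W=\sum_{i<j}v(r_{ij})$, the function $v\ge0$ is bounded with range $r_0$, and $u$ takes either sign. For $u<0$ this potential can support any number of bound states, and recombination is part of the unitary evolution.

Since $W$ is bounded and non-negative, $A(u)$ is entire and $|A|\le1$ for ${\rm Im}\,u\le0$. The free gas now corresponds to $u=0$, where first-order perturbation theory gives
\be
A(-iy)=1-\frac{yt}\hbar\langle W\rangle+O(y^2),\qquad\langle W\rangle=\frac{N(N-1)}{2V}\int v\,d^3\bm r .
\ee
For any bounded analytic function, the left-hand side of Eq.~(\ref{jensen}) is at least equal to the integral on the right-hand side \cite{garnett}. Dividing this inequality by $y$ and letting $y\to0$, we find by monotone convergence
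\be
\int_{-\infty}^{+\infty}\frac{du}{u^2}\,\ln\frac1{|A|^2}\le\frac{2\pi t}\hbar\langle W\rangle .
\ee
In terms of the Born scattering length $a_B=(mu/4\pi\hbar^2)\int v\,d^3\bm r$, this yields
\be
\int_{-\infty}^{+\infty}d(1/a_B)\,\ln\frac1{|A|^2}\le4\pi^2N\,\frac{\hbar nt}m ,
\label{single}
\ee
which has the same form as Eq.~(\ref{universal}).

Let us take as an example a square well of radius $r_0$ and depth $\hbar^2\theta^2/mr_0^2$, for which $a=r_0(1-\tan\theta/\theta)$ and $a_B=-r_0\theta^2/3$. The resonances are located at $\theta_j=(j-1/2)\pi$, where $d(1/a)/d\theta=\theta_j/r_0$ and $d(1/a_B)/d\theta=6/r_0\theta_j^3$. For $k_nr_0\to0$, the area of $\ln(1/|A|^2)$ over the unitary region of the $j$th resonance is therefore bounded by the right-hand side of Eq.~(\ref{single}) multiplied by $\theta_j^4/6$. This factor is 1.015 for the first resonance, used in the calculations of \cite{sykes}, and 82 for the second, which has a deeply bound dimer. The constant now depends on the potential, but the $n^{2/3}$ limit is unchanged. It holds even though the ground-state energy of these purely attractive models is not extensive.

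\section{Conclusion: remaining questions and outlook}

Because the detuning multiplies a non-negative operator, the decay of a resonant Bose gas is constrained by its behaviour far from resonance. This provides a limit on three-body recombination that is valid at any density and temperature, and that sets the scale $\hbar/E_n$ for the lifetime of the degenerate gas over most of the unitary region. It can be confronted with experiments by scanning the field across the resonance in a box potential. Measuring the atom number fluctuations would at the same time probe the factor $F$ that relates it to the mean loss.

Three questions remain open. Firstly, a sum rule cannot exclude a narrow peak at a particular scattering length, and a bound at exactly $a=\infty$ is still missing. Secondly, an unconditional bound on the mean loss requires ruling out avalanches, which calls for an argument using the short range of the interactions. Finally, we have given no lower bound on the loss rate, and our upper bound does not decrease with $\eta$. Whether a weakly inelastic species can reach equilibrium in the degenerate unitary regime will only be decided by separating recombination from elastic depletion.

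\end{document}
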